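# Spectroscopy of $ncnc\bar c$, $nnnn\bar c$, and $nnnc\bar c$ pentaquarks from five-body mass inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patel and Rai recently placed the ground-state masses of the $ncnc\bar c$ pentaquark ($n=u,d$) in intervals 243–270 MeV wide. They assumed linear Regge trajectories, additive Regge parameters and frozen diquarks. We derive a two-sided bound that uses none of these assumptions. It is exact for the spin-independent five-body Hamiltonian in the diquark–diquark–antiquark color state, for a class of potentials that includes the Cornell and logarithmic forms. The new ingredient is a fusion inequality, which shows that turning a light quark into a charm quark costs at least as much in the pentaquark as in a bottom baryon. With the same pentaquark inputs, measured and lattice baryon masses, and first-order hyperfine corrections, the nominal intervals shrink to 49 MeV. They are 5.471–5.520, 5.561–5.610 and 5.585–5.634 GeV for $J^P=1/2^-$, $3/2^-$ and $5/2^-$. The first two lie wholly above the Regge intervals. We also prove a concavity inequality for orbital excitations, valid for any number of constituents, and use it to bound the $nnnc\bar c$ $D$-wave masses.

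**Keywords:** Pentaquark; mass inequalities; Regge phenomenology.

## 1. Introduction

Color confinement permits hadrons with more constituents than a meson or a baryon. The $J/\psi p$ structures observed by LHCb [1] are candidates with quark content $nnnc\bar c$, and they raise the question of where partners with one more charm quark should lie.

Heavy pentaquarks have been studied in compact diquark models [2,3], with nonlinear Regge formulas [4] and in the Born–Oppenheimer approximation [5]. For $ncnc\bar c$, the ground-state predictions compared in Ref. [6] range from about 5.0 to 6.0 GeV. Relations that hold throughout a class of models are therefore useful.

Patel and Rai [6] obtained such a relation by extending the Regge inequalities of Guo, Wei and Wu [7]. Let $M_0$, $M_1$ and $M_2$ be the masses of $nnnn\bar c$, $nnnc\bar c$ and $ncnc\bar c$. Their result is

$$\sqrt{2M_1^2-M_0^2}<M_2<2M_1-M_0 .\tag{1}$$

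They stress that it depends on linear trajectories and cluster additivity, and they leave the effects of curvature and diquark size unquantified.

Mass inequalities also have a long history in potential models [8]. Bertlmann and Martin treated mesons [9]. Lieb proved inequalities of the type $M_0+M_2\le 2M_1$ for three or more bodies and a class of potentials, and showed that they can fail outside that class [10,11]. Hall–Post inequalities bound energies through those of subsystems [12], and recent phenomenological studies are found in Ref. [13]. The idea that a heavy cluster acts like a single quark underlies heavy-diquark symmetry [14] and triquark models [2,15], where it is an approximation.

We show that this last idea yields an exact inequality for a cluster of any size. It supplies a lower bound on $M_2$ that lies close to the Lieb-type upper bound. Our method uses Gaussian mixtures and their positive correlations, a technique developed for random surfaces [16]. To our knowledge, the fusion inequality (10), the resulting lower bound in Eq. (15) and the many-body orbital inequality (12) are new.

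Section 2 derives the general inequalities. Section 3 applies them to the three pentaquark families. Section 4 discusses the spectra, and Section 5 concludes.

## 2. Theoretical Framework

Consider $N$ distinguishable constituents with

$$H=T+U=\sum_i T_i+\sum_{i<j}c_{ij}V(r_{ij}),\qquad c_{ij}\ge0 .\tag{2}$$

The kinetic terms are either nonrelativistic, $T_i=m_i+p_i^2/2m_i$, or semirelativistic, $T_i=\sqrt{p_i^2+m_i^2}$. The potential is flavor independent and satisfies

$$V(r)=f(r^2),\qquad (-1)^{k-1}f^{(k)}(s)\ge0\quad(s>0,\ k\ge1).\tag{3}$$

This class contains constants, $-1/r$, $\ln r$, the powers $r^\nu$ with $0<\nu\le2$, and their positive combinations.

The ground-state mass $\bar M$ is the infimum of $\langle H\rangle$ over smooth, compactly supported, normalized functions. We assume it is finite. The bar indicates that spin-dependent forces are absent.

It suffices to treat finite $f(0)$. Indeed, $f(s+\epsilon)$ satisfies Eq. (3) and decreases to $f(s)$ as $\epsilon\downarrow0$. The infima over $\epsilon$ and over trial functions commute, so the masses converge and linear inequalities between them persist. The same applies within an angular-momentum sector.

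### 2.1. Relationship between masses and Gaussian mixtures

Take $\phi=\exp(-\sum_i x_i^2)$ and $\tau=t/K$, and define

$$Z=\langle\phi,(e^{-\tau T}e^{-\tau U})^K\phi\rangle .$$

By the Trotter formula, $Z\to\langle\phi,e^{-tH}\phi\rangle$ as $K\to\infty$. Functions with $|\psi|\le C\phi$ for some $C$ are dense. Since $e^{-tH}$ preserves positivity, they obey $\langle\psi,e^{-tH}\psi\rangle\le C^2\langle\phi,e^{-tH}\phi\rangle$. The spectral measure of $\phi$ therefore reaches the bottom of the spectrum, and

$$\bar M=-\lim_{t\to\infty}\frac1t\ln\lim_{K\to\infty}Z .\tag{4}$$

Any other positive Gaussian $\phi$ gives the same limit.

The quantity $Z$ is an integral over the positions of $N$ particles at $K+1$ times. Apart from the two factors $\phi$, each factor in the integrand depends on the difference $x$ of two positions. We call such a factor a *link*. Every link is a Gaussian mixture,

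$$k_e(x)=\int_{[0,\infty)}e^{-wx^2}\,d\mu_e(w),\qquad \mu_e\ge0 .\tag{5}$$

There are three cases.

- **Potential links.** By Eq. (3), $f-f(0)$ is a Bernstein function. Hence $e^{-\tau c_{ij}f}$ is completely monotone and is the Laplace transform of a positive measure [17].
- **Nonrelativistic kinetic links.** Here $\mu_e$ is a point mass at $w=m/2\tau$.
- **Semirelativistic kinetic links.** We use
$$e^{-\tau\sqrt{p^2+m^2}}=\frac{\tau}{2\sqrt\pi}\int_0^\infty s^{-3/2}e^{-\tau^2/4s}e^{-s(p^2+m^2)}\,ds .$$
With $w=1/4s$, this gives $d\mu_e=e^{-m^2/4w}d\lambda(w)$, where $\lambda\ge0$ does not depend on $m$.

Integrating over the positions yields

$$Z=\pi^{3N(K+1)/2}\int\Phi(w)\prod_e d\mu_e(w_e),\qquad \Phi=(\det\mathcal L)^{-3/2},\qquad \mathcal L=\mathcal L_0+\sum_e w_e\,b_eb_e^{T}.\tag{6}$$

The vector $b_e$ selects the coordinate difference of link $e$, and $\mathcal L_0$ comes from $\phi$. The matrix $\mathcal L$ is positive definite, because kinetic links have $w_e>0$ and connect every position to a factor $\phi$.

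Differentiating the determinant gives

$$\frac{\partial^2\ln\Phi}{\partial w_e\,\partial w_{e'}}=\frac32\left(b_e^T\mathcal L^{-1}b_{e'}\right)^2\ge0 .$$

Consequently,

$$\Phi(w)\Phi(\tilde w)\le\Phi(w\vee\tilde w)\,\Phi(w\wedge\tilde w),\tag{7}$$

where $\vee$ and $\wedge$ denote the componentwise maximum and minimum.

We call a replacement $\mu_e\to\mu_e'$ a *stiffening* if their densities with respect to a common measure satisfy

$$\rho(w)\rho'(\tilde w)\le\rho(w\wedge\tilde w)\,\rho'(w\vee\tilde w).$$

This holds when a point mass moves to larger $w$, and also when $\rho'/\rho$ is increasing. Raising a constituent mass therefore stiffens its kinetic links, for either kinematics. Inserting a new factor $e^{-Wx^2}$ is also a stiffening, since it moves a point mass from $0$ to $W$.

We now use the four-functions theorem [18]. It concerns nonnegative measurable functions on a finite product of real intervals, equipped with a $\sigma$-finite product measure. If $F_1(w)F_2(\tilde w)\le F_3(w\vee\tilde w)F_4(w\wedge\tilde w)$ for all $w,\tilde w$, then $\int F_1\int F_2\le\int F_3\int F_4$.

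Let $A$ and $B$ be stiffenings of disjoint sets of links. Take $F_1,\dots,F_4$ to be the integrands of Eq. (6) with $A$, $B$, both and neither applied. The hypothesis holds factor by factor, by Eq. (7) and the definition of stiffening. Thus

$$\frac{Z_A}{Z}\le\frac{Z_{AB}}{Z_B}.\tag{8}$$

### 2.2. Flavor and fusion constraints on hadron masses

Let $A$ raise $m_i$ to $m_i'$, and let $B$ raise another mass $m_j$ to $m_j'$. Equations (4) and (8) give

$$\bar M(m_i',m_j')-\bar M(m_i,m_j')\le\bar M(m_i',m_j)-\bar M(m_i,m_j).\tag{9}$$

No symmetry between particles $i$ and $j$ is needed. The symmetric case is an inequality of Lieb's type.

Next, choose a group $G$ of constituents that does not contain $i$, and take nonrelativistic kinematics. Keep the same $A$, and let $B$ consist of two changes:

1. Raise one mass in $G$, if necessary, so that the group has a prescribed total mass $m_Q\ge\sum_{j\in G}m_j$.
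2. At every time, join one fixed member of $G$ to each of the others by a link $e^{-Wx^2}$.

Let $q$ be the number of added links. Multiply both $Z_B$ and $Z_{AB}$ by $(W/\pi)^{3q/2}$ and send $W\to\infty$. The determinant is a polynomial of degree $q$ in $W$ with nonnegative coefficients, so $W^{3q/2}\Phi$ increases with $W$. By monotone convergence, each added link may be replaced by a delta function.

All members of $G$ now follow the same path. Their kinetic Gaussians multiply to give that of a single particle $Q$ of mass $m_Q$. Each outside particle $l$ couples to it with strength $c_{lQ}=\sum_{j\in G}c_{lj}$. The normalization factors and the internal energies $c_{jk}V(0)$ are the same in $Z_B$ and $Z_{AB}$, so they cancel.

Write $\bar M^{G}$ for the mass of this fused system. Taking $K\to\infty$ and then $t\to\infty$ in Eq. (8), we obtain the **fusion inequality**

$$\boxed{\ \bar M^{G}(m_i')-\bar M^{G}(m_i)\le\bar M(m_i')-\bar M(m_i),\qquad m_i'\ge m_i .\ }\tag{10}$$

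For semirelativistic kinematics, let $B$ instead tie every member of $G$ to the origin at every time. Then $b_e$ selects a single position, and Eqs. (6)–(8) are unchanged. The same limit proves Eq. (10) with a static particle $Q$.

### 2.3. Constraint on orbital excitations

Let $\bar M^{(L)}$ be the lowest mass at zero total momentum with orbital angular momentum $L$ and orbital parity $(-1)^L$. Concavity in $L$ is known for two bodies when $V$ is concave in $r^2$ [19]. The mixture representation gives a many-body statement.

Use the relative coordinates $y_i=x_i-x_N$. At zero total momentum the kinetic kernel is

$$\int d^3X\,k_N(X)\prod_{i<N}k_i(y_i-y_i'+X).$$

It is again a positive mixture of centered, rotationally invariant Gaussians. For a positive definite matrix $S$ and real numbers $u_i$, set

$$\phi_S=e^{-\sum S_{ij}y_i\cdot y_j},\qquad z=\sum_i u_i\,(y_i^x+\mathrm{i}y_i^y),\qquad C_L(t)=\langle z^L\phi_S,e^{-tH}z^L\phi_S\rangle .$$

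The function $z^L\phi_S$ has angular momentum $L$, projection $L$ and parity $(-1)^L$.

These functions span a dense subspace of that sector [20]. To see this, recall from the first fundamental theorem for $O(3)$ that a polynomial with these quantum numbers is a combination of degree-$L$ monomials in $y_i^x+\mathrm{i}y_i^y$, with coefficients polynomial in $y_i\cdot y_j$. Differentiation with respect to $u$ and $S$ generates all such polynomials times $\phi_S$.

Discretize time as before and fix the mixing variables $w$. The endpoint values $z(0)$ and $z(t)$ are then jointly Gaussian. Rotational invariance makes every contraction of $z$ with $z$ vanish, and $g(w)=\langle\overline{z(0)}\,z(t)\rangle_w$ is real. By Wick's theorem, the discretized $C_L$ equals

$$L!\int g(w)^L\,d\nu(w),$$

where the measure $\nu\ge0$ does not depend on $L$.

For odd $L$, apply the Cauchy–Schwarz inequality to $g^{(L-1)/2}g^{(L+1)/2}$ and let $K\to\infty$. This gives

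$$C_L(t)^2\le\frac{L}{L+1}\,C_{L-1}(t)\,C_{L+1}(t)\le \text{const}\times e^{-t\left(\bar M^{(L-1)}+\bar M^{(L+1)}\right)}.\tag{11}$$

Thus no function $z^L\phi_S$ has spectral weight below $\tfrac12(\bar M^{(L-1)}+\bar M^{(L+1)})$. By density, neither does any state in the sector. Hence

$$\boxed{\ \bar M^{(L-1)}+\bar M^{(L+1)}\le2\bar M^{(L)},\qquad L=1,3,5,\dots\ }\tag{12}$$

## 3. Mass Spectra of Pentaquarks

### 3.1. The five-body Hamiltonian in the diquark–diquark–antiquark picture

We use the color state of Ref. [6]. The pairs $(12)$ and $(34)$ are antitriplets, and they form a singlet with the antiquark $5$. We take the usual color-additive interaction, $c_{ij}=-\frac3{16}\langle\lambda_i\cdot\lambda_j\rangle$, which equals $1$ in a meson and $1/2$ in a baryon.

Each pair of clusters has total coefficient $1/2$. Within an antitriplet diquark, each quark carries half of the color generator. Therefore

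$$c_{12}=c_{34}=\tfrac12,\qquad c_{13}=c_{14}=c_{23}=c_{24}=\tfrac18,\qquad c_{i5}=\tfrac14 .\tag{13}$$

All ten coefficients are positive, so Section 2 applies. The five constituents move independently, and the diquarks may stretch and overlap. As in Ref. [6], other color couplings are omitted. We also omit quark exchange between the diquarks.

First apply Eq. (9) to quarks 1 and 3, raising each from $m_n$ to $m_c$. This gives $\bar M_2-\bar M_1\le\bar M_1-\bar M_0$.

Next start from $[nn][nc]\bar c$ and fuse $G=\{3,4,5\}$. Equation (13) gives

$$c_{1Q}=c_{2Q}=\tfrac18+\tfrac18+\tfrac14=\tfrac12=c_{12}.\tag{14}$$

The fused Hamiltonian is exactly that of the baryon $nnQ$. We may take $Q=b$ whenever $m_b\ge m_n+2m_c$. Constituent masses meet this condition comfortably. For example, Ref. [21] has $m_b=5.29$ GeV and $m_n+2m_c=4.11$ GeV.

Equation (10) now yields the main result:

$$\boxed{\ \bar M(ncb)-\bar M(nnb)\ \le\ \bar M_2-\bar M_1\ \le\ \bar M_1-\bar M_0 .\ }\tag{15}$$

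It holds for nonrelativistic kinematics, every potential satisfying Eq. (3), and all quark masses with $m_c\ge m_n$ and $m_b\ge m_n+2m_c$. For semirelativistic kinematics it holds with a static $b$ quark. Any flavor-independent constants added separately to baryon and pentaquark masses cancel.

### 3.2. Ground-state mass intervals

To compare Eq. (15) with physical masses, we treat the chromomagnetic interaction [22] at first order:

$$H_{ss}=\sum_{i<j}2c_{ij}\,a_{ij}\,\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j .\tag{16}$$

We take $a_{ij}$ to depend only on the two flavors. This standard approximation is not part of the proof. The measured masses [23] give

$$a_{nn}=\tfrac14\left[\tfrac13(\Sigma_b+2\Sigma_b^*)-\Lambda_b\right]=52\ \text{MeV},$$

$$a_{nc}=\tfrac16(\Sigma_c^*-\Sigma_c)=11\ \text{MeV},\qquad a_{cc}=\tfrac18(J/\psi-\eta_c)=14\ \text{MeV}.$$

Since $H_{ss}$ is traceless, a baryon has $\bar M=\frac14(M_{1/2}+M'_{1/2})+\frac12M_{3/2}$. The measured $\Lambda_b$, $\Sigma_b$ and $\Sigma_b^*$ masses are 5619.6, 5813.1 and 5832.5 MeV. Lattice QCD gives 6945(22)(14), 6966(23)(14) and 6989(24)(14) MeV for $\Xi_{bc}$, $\Xi_{bc}'$ and $\Xi_{bc}^*$ [24]. Treating the three lattice values as fully correlated, we find

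$$\bar M(ncb)-\bar M(nnb)=6972-5774=1198\pm27\ \text{MeV}.\tag{17}$$

We use the pentaquark inputs of Ref. [6], listed in Table 1.

**Table 1.** Input masses in GeV. The $nnnc\bar c$ values and spin assignments come from Ref. [2]. The $nnnn\bar c$ values are the chromomagnetic-model masses adopted in Ref. [6].

| $J^P$ | $M_0$ | $M_1$ | $P$-wave partner of $M_1$ | Spin of $[nn]$ in $M_1$ |
|---|---|---|---|---|
| $1/2^-$ | 3.032 | 4.150(29) | 4.440(35) | 0 |
| $3/2^-$ | 3.043 | 4.240(29) | 4.457(35) | 0 |
| $5/2^-$ | 3.249 | 4.436(25) | 4.672(32) | 1 |

Replacing light quark $i$ by charm, at fixed spin state, changes $\langle H_{ss}\rangle$ by

$$\eta=\sum_{j\ne i}2c_{ij}(a_{cj}-a_{nj})\langle\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j\rangle .$$

Consider first the step $M_0\to M_1$. For $3/2^-$ we assign one scalar and one axial diquark to both states, and the axial one is converted. For $5/2^-$ all spins are aligned. The shifts are

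$$\eta_{3/2}=(a_{nc}-a_{nn})+\tfrac12(a_{cc}-a_{nc})\simeq-40\ \text{MeV},$$

$$\eta_{5/2}=\tfrac32(a_{nc}-a_{nn})+\tfrac12(a_{cc}-a_{nc})=-60\ \text{MeV}.$$

The two input pairs then give $\bar M_1-\bar M_0=1237$ and $1247$ MeV. These should coincide, and they differ by only 10 MeV. We adopt the larger value, which gives the weaker bound. The $1/2^-$ pair is unsuitable for this step, because 4.150 GeV is the upper of two strongly mixed levels [2], whereas 3.032 GeV is a lowest level.

Equation (15) becomes

$$1198\ \text{MeV}\le\bar M_2-\bar M_1\le1247\ \text{MeV}.\tag{18}$$

Now consider the step $M_1\to M_2$. For $1/2^-$ and $3/2^-$ a scalar diquark is converted. Whatever the spin state of the other three constituents, the shift is

$$\eta'=3(a_{nn}-a_{nc})=123\ \text{MeV}.$$

For $5/2^-$ it is

$$\eta'=(a_{nc}-a_{nn})+\tfrac14(a_{cc}-a_{nn})+\tfrac12(a_{cc}-a_{nc})=-49\ \text{MeV}.$$

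For the two lower spins we neglect the off-diagonal elements created by the replacement, whose couplings are at most about 10 MeV. Adding $M_1+\eta'$ to Eq. (18) gives Table 2.

**Table 2.** Ground-state $ncnc\bar c$ intervals, with central inputs in both calculations.

| $J^P$ | Ref. [6] (GeV) | Width (MeV) | This work (GeV) | Width (MeV) |
|---|---|---|---|---|
| $1/2^-$ | 5.025–5.268 | 243 | 5.471–5.520 | 49 |
| $3/2^-$ | 5.167–5.437 | 270 | 5.561–5.610 | 49 |
| $5/2^-$ | 5.366–5.623 | 257 | 5.585–5.634 | 49 |

These are nominal bounds, not confidence intervals. The lower edges carry input errors of about 40 MeV and do not use $M_0$. The upper edges carry about 50 MeV from $M_1$, together with the unquoted error of $M_0$.

### 3.3. Excited states in the $(J,M^2)$ plane

Suppose the spin-dependent shift along a trajectory is constant or linear in $L$. Equation (12) then bounds the lowest $D$-wave mass by $M_D\le2M_P-M_S$. The bound remains valid if the input $M_P$ lies above the lowest $P$ level. Table 3 lists the results for $nnnc\bar c$.

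**Table 3.** $D$-wave $nnnc\bar c$ masses in GeV.

| State | Linear trajectory [6] | Upper bound, any curvature |
|---|---|---|
| $1^2D_{5/2}$ | 4.712 | 4.730 |
| $1^4D_{7/2}$ | 4.664 | 4.674 |
| $1^6D_{9/2}$ | 4.897 | 4.908 |

We do not obtain two-sided dynamical bounds for $L>0$. In fact, Eq. (9) fails there in general. Take three nonrelativistic particles with $U=\frac12\sum r_{ij}^2$ and inverse masses $(4,4,1)$, $(4,1,1)$ and $(1,1,1)$. The squared frequencies are $(12,6)$, $(9,3)$ and $(3,3)$. The lowest $L=1$ energies, $\frac32(\omega_++\omega_-)+\omega_-$, are 11.32, 8.83 and 6.93, and $11.32+6.93>2\times8.83$.

Regge additivity for excited states is therefore a separate assumption. If it is retained, our lower bound narrows its predictions on the $5/2^-$ trajectory, where both diquarks have the same spin.

Let $\beta=4.672^2-4.436^2=2.149\ \text{GeV}^2$ be the inverse slope for $nnnc\bar c$. By additivity, the inverse slopes for $nnnn\bar c$ and $ncnc\bar c$ are $\xi\beta$ and $(2-\xi)\beta$ for some $\xi$. Intercept additivity then gives

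$$M_0^2(L)=M_0^2+L\xi\beta,\qquad M_2^2(L)=(2-\xi)\left(2M_1^2+L\beta-\frac{M_0^2}{\xi}\right).\tag{19}$$

The condition $M_2(0)\ge5.585$ GeV is equivalent to $0.649\le\xi\le0.827$. This range includes both roots of the slope equation. The slopes tabulated in Ref. [6] cover only the root with $\xi\le M_0/M_1=0.732$.

The function $M_2^2(L)$ is concave in $\xi$, and its minimum on our range is at $\xi=0.827$. For $L\le3$ its maximum is interior and corresponds to $M_2(L)=2\sqrt{M_1^2+L\beta/2}-M_0$. This gives Table 4.

**Table 4.** Intervals in GeV obtained by adding our lower bound to the ansatz of Ref. [6].

| State | $ncnc\bar c$, Ref. [6] | $ncnc\bar c$, this work | $nnnn\bar c$, Ref. [6] | $nnnn\bar c$, this work |
|---|---|---|---|---|
| $1^6P_{7/2}$ | 5.652–5.862 | 5.806–5.862 | 3.422–3.483 | 3.457–3.512 |
| $1^6D_{9/2}$ | 5.924–6.095 | 6.020–6.095 | 3.586–3.702 | 3.653–3.757 |
| $1^6F_{11/2}$ | 6.184–6.322 | 6.225–6.322 | 3.744–3.909 | 3.839–3.986 |

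## 4. Results and Discussion

Ordinary baryons provide a check of the framework. By Eq. (9), the cost of the replacement $n\to c$ must fall as the spectators become heavier. For the spectator pairs $nn$, $ns$, $nc$ and $nb$, the spin-independent costs from Refs. [23,24] are

$$1.36,\qquad1.32,\qquad1.21,\qquad1.20\ \text{GeV}.$$

The third value uses $\bar M(ncc)=M(\Xi_{cc})-a_{cc}+4a_{nc}$. The ordering is as predicted. The small last step also suggests that the static limit required by semirelativistic kinematics changes Eq. (17) by less than its error, although this is only an estimate.

### 4.1. $ncnc\bar c$ pentaquark

The intervals in Table 2 are about five times narrower than the Regge intervals. The $5/2^-$ interval lies at the top of the earlier range, and the other two lie entirely above theirs.

The upward shift comes from the diquark spins. Equation (1) treats $M_0\to M_1$ and $M_1\to M_2$ as the same cluster replacement. For the $3/2^-$ inputs, the first step converts an axial diquark and the second converts a scalar one, which costs about 160 MeV more. The $1/2^-$ input also requires the conversion of a scalar diquark.

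This conclusion survives a large change in the hyperfine coupling. Reference [2] uses $a_{nc}=33.5$ MeV inside a diquark. With that value, the two lower edges become 5.40 and 5.49 GeV, which still exceed the Regge upper edges.

The threshold pattern changes as a result:

- The Regge $1/2^-$ interval lies at or below the $\eta_c\Lambda_c$ threshold of 5.270 GeV. Our interval begins 0.20 GeV above it.
- The Regge $3/2^-$ interval contains the $J/\psi\Lambda_c$ threshold of 5.383 GeV. Our interval begins 0.18 GeV above it.
- The $5/2^-$ state has $I=0$, because its two diquarks are antisymmetric in color and symmetric in spin and space. Isospin thus forbids $J/\psi\Sigma_c^*$. The $\bar D^*\Xi_{cc}^*$ threshold, near 5.70 GeV [25], lies above the interval. The decay to $J/\psi\Lambda_c$ requires a $D$ wave, so this state may be narrow.

The lowest bag-model masses quoted in Ref. [6] are 5.53 GeV for $1/2^-$ and 5.59 GeV for $3/2^-$. They exceed the Regge upper edges by 0.26 and 0.15 GeV. The first is within about 10 MeV of our interval, and the second lies inside ours. The Gürsey–Radicati values quoted there remain at least 0.17 GeV higher.

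### 4.2. $nnnn\bar c$ pentaquark

Equation (15) also requires $\bar M_1-\bar M_0\ge1198$ MeV. This gives $M_0\le3.08$ GeV for $3/2^-$ and $M_0\le3.30$ GeV for $5/2^-$. The adopted inputs satisfy these conditions by about 40 and 50 MeV, although they come from a different model than the $M_1$ values. Within the Regge ansatz, the excited intervals in Table 4 move upward by roughly 30–95 MeV.

### 4.3. $nnnc\bar c$ pentaquark

Table 3 shows that curvature can raise the lowest $D$-wave masses above the linear predictions by at most 18, 10 and 11 MeV. No curvature parameter is needed for this bound. Downward shifts are not constrained by it.

The lower bound in Eq. (15) needs only one pentaquark mass, so it can be applied directly to data. If $P_c(4312)$ is a compact $S$-wave state with a scalar light diquark, as proposed in Ref. [2], its $ncnc\bar c$ partner lies above $5.63\pm0.03$ GeV. This holds for either $J=1/2$ or $J=3/2$, and the error shown is that of the lattice input.

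## 5. Conclusion

We have proved that, for potentials satisfying Eq. (3), fusing a group of spectators cannot raise the cost of making another constituent heavier. In the diquark–diquark–antiquark color state, fusion turns the pentaquark Hamiltonian into a baryon Hamiltonian. This gives the two-sided bound (15), which includes finite diquark size exactly and needs neither linear trajectories nor additive Regge parameters.

With first-order hyperfine corrections, the nominal $ncnc\bar c$ intervals shrink from 243–270 MeV to 49 MeV, and the two lower-spin states move above the $J/\psi\Lambda_c$ threshold. A second inequality bounds the $D$-wave masses from above for any trajectory curvature.

These are theorems about a class of quark Hamiltonians, not about QCD. They do not cover color mixing, quark exchange between diquarks, minimal-string many-body confinement or coupling to meson–baryon channels. The absolute masses also inherit the model dependence of the inputs. The intervals are now as narrow as those input errors, so better $\Xi_{bc}$ and $nnnc\bar c$ masses would directly sharpen the predictions.
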